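\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\fa}{\boldsymbol{a}}
\newcommand{\fb}{\boldsymbol{b}}
\newcommand{\fc}{\boldsymbol{c}}
\newcommand{\fe}{\boldsymbol{e}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\Q}{\boldsymbol{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[Singular limits of sign-changing eigenproblems]{A short proof of spectral convergence for singular limits of sign-changing eigenproblems}
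\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kielty showed that when part of a sign-changing weight is scaled to $-\infty$, each positive eigenvalue either increases to an eigenvalue of a constrained problem or blows up. We give a short proof of his Hilbert space theorem in its full generality. It uses the min-max principle for compact operators and one weak compactness argument. Dirichlet-type and Neumann-type problems are treated together, as are convergence and blow-up, and no limits of eigenvectors are taken.
\end{abstract}

\maketitle

\section{\bf{Introduction}}

A population diffusing in a closed habitat $O$ leads to the eigenvalue problem
\begin{equation}
\label{eq:Neumann}
\begin{cases}
-\Delta u = \lambda (b-tc)u & \text{in } O,\\
\hspace{2.5mm}\partial_n u = 0 & \text{on } \partial O.
\end{cases}
\end{equation}
The weight $b-tc$ is a local growth rate and may take both signs. If $c \geq 0$, raising $t$ makes the region $\{c>0\}$ more hostile, and one expects the limit $t\to\infty$ to impose the constraint $u=0$ there. Kielty \cite[Theorem 2.3]{Kielty} proved this for the whole positive spectrum, as a theorem about three bilinear forms $\fa,\fb,\fc$ on a Hilbert space.

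In this paper we prove that theorem by looking only at the sign of the form $\fa-\lambda(\fb-t\fc)$, with $\lambda>0$ held fixed. The $j^{\text{th}}$ positive eigenvalue is below $\lambda$ exactly when this form is negative on a subspace of dimension $j$. It is above $\lambda$ exactly when the form is positive on a subspace of codimension less than $j$. Both conditions survive small changes of $t$, even at $t=\infty$. So the eigenvalue is a continuous function of $t$ with values in $(0,\infty]$, and the theorem follows.

Section \ref{sec:MR} states the results and Section \ref{sec:App} illustrates them. Sections \ref{sec:Lemmas} and \ref{sec:Proofs} contain the proofs, which use nothing from \cite{Kielty}.

\subsection*{Motivation}
Much of the work in the original proof comes from the kernel of $\fa$, which for \eqref{eq:Neumann} consists of the constants. To remove it, Kielty restricts to a subspace that moves with $t$, proves coercivity there uniformly in $t$, and derives a variational principle adapted to the moving subspaces. He then proves strong convergence of eigenvectors and identifies the limiting eigenvalues by induction on $j$. Blow-up is handled by two further arguments, for finite and for infinite time. The proof below needs none of these steps.

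\subsection*{Literature}
The closest work is \cite{Kielty}, which builds on Auchmuty's spectral theory of bilinear forms \cite{Auch}; we follow the numbering of its arXiv version. We know of no other proof of the full theorem. The principal eigenvalue in a special case of \eqref{eq:Neumann} was treated by Mazzoleni, Pellacci, and Verzini \cite{MPV}. When the large parameter multiplies a potential instead of the weight, the classical tool is the monotone convergence theorem of Kato \cite[Chapter VIII]{Kato} and Simon \cite{Simon}. Koke \cite{Koke} studies resolvent convergence for such limits without sign conditions.

Our tools are classical, and the contribution is the way they are combined. Lemma \ref{lem:Pos} is a version of Finsler's lemma \cite{Finsler} for the Legendre forms of Hestenes \cite{Hestenes}. Its proof is the usual compactness argument, which appears for instance in Rivas and Robinson \cite[Theorem 4.1]{RR}. Wang and Xia \cite{WX} relate Finsler's lemma to penalized eigenvalue problems for matrices. Shifting a pencil to make it definite and counting eigenvalues by inertia are standard in matrix theory; see \cite{LL,NN}. Gregory \cite{Gregory} used the signatures of parameter-dependent forms to approximate eigenvalues in Hilbert space.

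\section{\bf{Main Results}}
\label{sec:MR}

\subsection*{Conditions on the Forms}
Let $\fa,\fb,\fc$ be symmetric bilinear forms on a real Hilbert space $\HH$, and put $\fb^t=\fb-t\fc$ for $t\in\R$. Capital letters denote the quadratic forms, so that $\A(u)=\fa(u,u)$, and likewise for $\B,\C,\B^t$. Write
\[
\NN=\Ker(\fa), \qquad \K=\Ker(\fc),
\]
where the kernel of a form consists of the vectors that it pairs to zero with all of $\HH$. A quadratic form is \emph{coercive} on a subspace if it is at least $\gamma\lVert\cdot\rVert^2$ there, for some $\gamma>0$. Throughout the paper we assume $\C\geq0$ and the following conditions from \cite{Kielty}.

\medskip

\textbf{(C1$'$):} $\NN$ is finite dimensional, $\NN\cap\K=\{0\}$, and $\A$ is coercive on $\NN^\perp$.

\textbf{(C2):} $\fa$ is continuous.

\textbf{(C3):} $\fb$ and $\fc$ are weakly sequentially continuous on $\HH\times\HH$.

\medskip

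\noindent These are Kielty's \emph{moving Hilbert space conditions}. His \emph{fixed Hilbert space conditions}, in which $\A$ is coercive on $\HH$, are the special case $\NN=\{0\}$.

All three forms are bounded, so $\NN$ and $\K$ are closed. The forms $\A$ and $\C$ are nonnegative, and by Cauchy--Schwarz they vanish exactly on $\NN$ and $\K$, respectively. In particular $\C$ is positive on the compact unit sphere of $\NN$, and so
\[
T=\sup\{\B(w)/\C(w) : w\in\NN,\ w\neq0\}<\infty,
\]
with $T=-\infty$ in the fixed case. For real $t$, the inequality $t>T$ says precisely that $\B^t$ is negative definite on $\NN$.

\subsection*{The Spectrum}
To include the limiting problem in the family, set
\[
\D_t=\HH \quad\text{for } t<\infty, \qquad\qquad \D_\infty=\K \quad\text{and}\quad \fb^\infty=\fb|_{\K\times\K}.
\]
An eigenvalue at time $t$ is a real number $\mu$ for which some nonzero $u\in\D_t$ satisfies
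\begin{equation}
\label{eq:Eig}
\fa(u,v)=\mu\,\fb^t(u,v), \quad\text{for all } v\in\D_t.
\end{equation}
For $T<t\leq\infty$, Lemma \ref{lem:Inertia} shows that the positive eigenvalues can be listed with multiplicity as $\lambda_1^t\leq\lambda_2^t\leq\cdots$. We put $\lambda_j^t=+\infty$ if there are fewer than $j$ of them, so that $\lambda_j^t$ \emph{exists} when it is finite. Let $J_+\in\{0,1,\dots,\infty\}$ be the number of positive eigenvalues of the limiting problem $t=\infty$.

\subsection*{Convergence of Spectrum}
Here ``increasing'' is meant in the weak sense. Parts (i) and (ii) below are \cite[Theorem 2.3]{Kielty}.

\begin{theorem}[Convergence and blow-up of positive spectrum]
\label{thm:Main}
For each $j\geq1$, the map $t\mapsto\lambda_j^t$ is increasing and continuous from $(T,\infty]$ to $(0,\infty]$. In particular:
\begin{enumerate}
\item[(i)] If $j\leq J_+$, then $\lambda_j^t$ exists for all $t>T$, and $\lambda_j^t\nearrow\lambda_j^\infty$ as $t\nearrow\infty$.
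\item[(ii)] If $j>J_+$ and $\lambda_j^{t_*}$ exists for some real $t_*>T$, then there is a $t_j\in(t_*,\infty]$ such that $\lambda_j^t$ exists for $T<t<t_j$, and $\lambda_j^t\nearrow+\infty$ as $t\nearrow t_j$.
\end{enumerate}
\end{theorem}

The method also applies to the negative eigenvalues $0>\lambda_{-1}^t\geq\lambda_{-2}^t\geq\cdots$, where now a missing eigenvalue is given the value $-\infty$. The next result is not needed for the theorem.

\begin{prop}[Convergence of negative spectrum]
\label{prop:Neg}
For each $j\geq1$, the map $t\mapsto\lambda_{-j}^t$ is increasing on $(T,\infty)$. It tends to zero as $t\to\infty$ if and only if $j+\dim\NN\leq\codim\K$.
\end{prop}

\subsection*{Discussion}
1. In the fixed case the theorem places no restriction on $t$. In the moving case, $t>T$ is the meaning given to ``sufficiently large'' in \cite[Remark 5.3]{Kielty}.

2. Proposition \ref{prop:Neg} contains \cite[Proposition 2.4]{Kielty}. That result gives convergence to zero when $j$ is at most the dimension of the image in $\HH/\K$ of a certain subspace that is $\fc$-orthogonal to $\NN$. This image is independent of the image of $\NN$, so all such $j$ satisfy our condition. Replacing $(\fb,t)$ by $(-\fb,-t)$ in our two results gives the statements for $t\to-\infty$ in \cite[Corollary 2.5]{Kielty}.

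3. Kielty's longer argument also yields convergence of eigenvectors \cite[Lemma 6.3]{Kielty}. This is not part of the theorem, and we do not reprove it.

\section{\bf{Applications}}
\label{sec:App}

\subsection*{The Neumann Laplacian}
In \eqref{eq:Neumann}, let $O$ be a bounded Lipschitz domain and $b,c\in L^\infty(O)$, with $c\geq0$ and $\int_O c\,dx>0$. On $\HH=H^1(O)$ take
\[
\A(u)=\int_O|\nabla u|^2\,dx,\qquad \B(u)=\int_O bu^2\,dx,\qquad \C(u)=\int_O cu^2\,dx.
\]
The conditions hold by the Poincar\'e inequality and Rellich's theorem. The space $\K$ consists of the functions vanishing a.e.\ on $\{c>0\}$, and $T=\int_O b\,dx\big/\int_O c\,dx$. Other boundary conditions and fourth order operators are discussed in \cite[Section 3]{Kielty}.

\subsection*{A matrix pencil}
The threshold $T$ cannot be lowered in general. On $\R^2$ take
\[
\A(u)=u_2^2,\qquad \B(u)=2u_1u_2+u_2^2,\qquad \C(u)=u_1^2,
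\]
so that $T=0$ and $\lambda_1^\infty=1$. The characteristic equation is $\mu\big(t-(t+1)\mu\big)=0$. Thus $\lambda_1^t=t/(t+1)$ for $t>0$, while there is no positive eigenvalue at $t=0$.

\section{\bf{Preliminary Lemmas}}
\label{sec:Lemmas}

\subsection*{Legendre forms}
Call a quadratic form on $\HH$ \emph{Legendre} if it is the sum of a continuous coercive form and a weakly sequentially continuous form. Such a form is weakly sequentially lower semicontinuous, because the first summand is convex and continuous. If $\Pi$ is the finite rank orthogonal projection onto $\NN$, then $\A(u)+\lVert\Pi u\rVert^2$ is coercive by (C1$'$). Hence $\A$ is Legendre, and by (C3) so is $\alpha\A-\beta\B^t$ for all $\alpha>0$ and $\beta,t\in\R$.

\begin{lemma}[Positivity Lemma]
\label{lem:Pos}
Let $\Q_1\leq\Q_2\leq\cdots$ be Legendre forms and let $\V\subset\HH$ be a closed subspace. If $\sup_n\Q_n(u)>0$ for each nonzero $u\in\V$, then $\Q_n$ is coercive on $\V$ for all large $n$.
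\end{lemma}

\begin{proof}
Otherwise there are unit vectors $u_n\in\V$ with $\Q_n(u_n)\leq1/n$. Pass to a subsequence with a weak limit $u\in\V$. For every $k$,
\[
\Q_k(u)\leq\liminf_n\Q_k(u_n)\leq\liminf_n\Q_n(u_n)\leq0,
\]
so $u=0$. The weakly continuous summand of $\Q_1$ therefore tends to zero along $u_n$, while the coercive summand is at least some $\gamma>0$. This contradicts $\Q_1(u_n)\leq1/n$.
\end{proof}

\subsection*{Variational characterizations}
We use the Courant--Fischer min-max principle \cite[Chapter 28]{Lax} in the following form. Let $X$ be a compact self-adjoint operator on a Hilbert space with inner product $\fe$. Let $x_j$ be its $j^{\text{th}}$ largest positive eigenvalue, counting multiplicity, or $0$ if there are fewer than $j$. For $r>0$ put $q(u)=r\,\fe(u,u)-\fe(Xu,u)$. Then
\begin{equation}
\label{eq:CF}
\begin{aligned}
x_j>r &\iff q \text{ is negative definite on some subspace of dimension } j,\\
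x_j<r &\iff q \text{ is positive definite on some closed subspace of codimension} <j.
\end{aligned}
\end{equation}
Indeed, by the spectral theorem the space splits into three $q$-orthogonal parts, belonging to the eigenvalues above, equal to, and below $r$. On these $q$ is negative definite, zero, and positive definite, and \eqref{eq:CF} follows by counting dimensions.

\begin{lemma}[Inertia Lemma]
\label{lem:Inertia}
Let $T<t\leq\infty$ and $0<\lambda<\infty$. The positive eigenvalues of \eqref{eq:Eig} have finite multiplicity and no finite accumulation point. Moreover, with $\Q^t=\A-\lambda\B^t$:
\begin{enumerate}
\item[(a)] $\lambda_j^t<\lambda$ if and only if $\Q^t$ is negative definite on a $j$-dimensional subspace of $\D_t$;
\item[(b)] $\lambda_j^t>\lambda$ if and only if $\Q^t$ is positive definite on a closed subspace of $\D_t$ whose codimension in $\D_t$ is less than $j$.
\end{enumerate}
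\end{lemma}

\begin{proof}
Fix a real $s$ with $T<s\leq t$. The forms $n\A-\B^s$ increase with $n$, tend to $+\infty$ off $\NN$, and are positive on $\NN\setminus\{0\}$. By Lemma \ref{lem:Pos}, $\A-\delta\B^s$ is coercive for some $\delta=1/n<\lambda$. Since $\B^t\leq\B^s$ on $\D_t$, the form
\[
\fe=\fa-\delta\,\fb^t
\]
is an inner product on $\D_t$ equivalent to the given one. Define a bounded $\fe$-self-adjoint operator $X$ on $\D_t$ by $\fe(Xu,v)=\fb^t(u,v)$. It is compact: if $u_n\rightharpoonup0$, then $Xu_n\rightharpoonup0$, and so $\fe(Xu_n,Xu_n)=\fb^t(u_n,Xu_n)\to0$ by (C3).

The eigenequation \eqref{eq:Eig} now reads $u=(\mu-\delta)Xu$. An eigenvector with $\mu>0$ satisfies $\B^t(u)=\A(u)/\mu\geq0$ and $(\mu-\delta)\B^t(u)=\fe(u,u)>0$, so $\mu>\delta$. Hence the positive eigenvalues of \eqref{eq:Eig} and of $X$ correspond, with multiplicity, through
\[
\lambda_j^t=\delta+1/x_j \qquad (\text{where } 1/0=\infty).
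\]
This gives the first claim. Taking $r=1/(\lambda-\delta)$ we have $q=r\,\Q^t$, and \eqref{eq:CF} becomes (a) and (b).
\end{proof}

\section{\bf{Proofs of Main Results}}
\label{sec:Proofs}

\subsection*{Proof of Theorem \ref{thm:Main}: Convergence and blow-up of positive spectrum}
In each step $\lambda$ is a positive real number and $\Q^t=\A-\lambda\B^t$. For finite $t$ this is $\A-\lambda\B+\lambda t\,\C$.

\medskip

\textbf{Monotonicity:} If $T<s<t\leq\infty$, then $\D_t\subset\D_s$ and $\Q^s\leq\Q^t$ on $\D_t$. By Lemma \ref{lem:Inertia}(a), $\lambda_j^t<\lambda$ implies $\lambda_j^s<\lambda$. Hence $\lambda_j^s\leq\lambda_j^t$.

\medskip

\textbf{Continuity from the right:} Let $T<\tau<\infty$ and $\lambda_j^\tau<\lambda$. By (a), $\Q^\tau$ is negative on the unit sphere of a $j$-dimensional subspace. This sphere is compact, so $\Q^t$ is negative on it for $t$ near $\tau$. For such $t$, (a) gives $\lambda_j^t<\lambda$.

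\medskip

\textbf{Continuity from the left:} Let $T<\tau\leq\infty$ and $\lambda_j^\tau>\lambda$. By (b), $\Q^\tau$ is positive definite on a closed subspace $\W$ of codimension less than $j$ in $\D_\tau$. The closed subspace $\V=\W\oplus\D_\tau^\perp$ has the same codimension in $\HH$, and $\V\cap\D_\tau=\W$.

Choose $t_n\nearrow\tau$ with $T<t_n<\tau$, and let $u\in\V$ be nonzero. If $u\in\D_\tau$, then $\Q^{t_n}(u)\to\Q^\tau(u)>0$. If not, then $\tau=\infty$ and $\C(u)>0$, so $\Q^{t_n}(u)\to+\infty$. By Lemma \ref{lem:Pos}, some $\Q^{t_n}$ is positive definite on $\V$, and (b) gives $\lambda_j^{t_n}>\lambda$. By monotonicity, $\lambda<\lambda_j^t\leq\lambda_j^\tau$ for all $t\in[t_n,\tau]$.

\medskip

Thus $t\mapsto\lambda_j^t$ is increasing and continuous on $(T,\infty]$. Part (i) is the case $\lambda_j^\infty<\infty$. In part (ii), the set $\{t\in[t_*,\infty]:\lambda_j^t=\infty\}$ is closed, contains $\infty$, and omits $t_*$. Its least element is the required $t_j$. \qed

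\subsection*{Proof of Proposition \ref{prop:Neg}: Convergence of negative spectrum}
Let $m=\dim\NN$ and $T<t<\infty$. Take $\delta,\fe,X$ from the proof of Lemma \ref{lem:Inertia}, and let $y_1\geq y_2\geq\cdots$ be the positive eigenvalues of $-X$, padded with zeros. Since $\fa(u,v)=\fe(u+\delta Xu,v)$ is nonnegative with kernel $\NN$, all the $y_k$ are at most $1/\delta$ and exactly $m$ of them equal $1/\delta$. The equation $u=(\mu-\delta)Xu$ then gives $\lambda_{-j}^t=\delta-1/y_{m+j}$. For $\epsilon>0$, applying \eqref{eq:CF} to $-X$ with $r=1/(\delta+\epsilon)$ yields
\[
\lambda_{-j}^t>-\epsilon \iff \A+\epsilon\B^t \text{ is negative definite on some subspace of dimension } m+j.
\]
Monotonicity follows because $\B^t$ decreases with $t$.

If $m+j\leq\codim\K$, choose an $(m+j)$-dimensional subspace of $\K^\perp$. On its unit sphere $\C$ has a positive minimum, so for each $\epsilon$ the form $\A+\epsilon\B^t$ is negative there once $t$ is large. Hence $\lambda_{-j}^t\to0$.

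If $m+j>\codim\K$, every $(m+j)$-dimensional subspace contains a nonzero vector of $\K$. Lemma \ref{lem:Pos}, applied to $n\A+\B$ on $\K$, gives an $\epsilon>0$ with $\A+\epsilon\B\geq0$ on $\K$. Since $\B^t=\B$ on $\K$, we get $\lambda_{-j}^t\leq-\epsilon$ for all $t>T$. \qed

\end{document}
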